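# Modeling Uncertainties in Aggregated Thermostatically Controlled Loads with the Optimal Number of States

Claude

*Autonomous unpublished manuscript*

***Abstract* — Demand response studies rely on finite-state models of thermostatically controlled appliances (TCAs). This paper determines how many states such a model needs. We consider a population with $d$ uncertain thermal parameters, Gaussian thermal noise, and random major and minor hot water consumptions. We construct a state queueing (SQ) model with $O(L^{d+1}/\log L)$ states, where $L=\log(1/\varepsilon)$, whose load error is at most $\varepsilon$. The guarantee holds at all times and under every schedule of setpoints, ambient temperatures, and consumption probabilities. The best earlier guarantee for TCAs requires on the order of $(H/\varepsilon)^{d+1}$ states for a horizon of $H$ steps. When the parameters have a positive density and both thermostat limits are adjustable, we prove a matching lower bound, which holds even for time-varying models with negative matrix entries.**

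## I. Introduction

Water heaters, air conditioners, and refrigerators can move their consumption away from high-price periods when their thermostats follow a market signal. A common setpoint change also synchronizes them, and the resulting load peak decays only as diversity returns. An operator therefore needs a small model that predicts the aggregated load with known accuracy.

Lu and Chassin [1] introduced the SQ model for this purpose. Lu, Chassin, and Widergren [2] brought parameter diversity and random consumption into it by adding entries to the transition matrix. They tuned these entries to survey data and gave no error bound. Related work includes the diffusion models of [3], [4], the bin model of [5], and the clustered models of [6], [7]. Fixed differences between units are known to act differently from noise, and their effects are studied in [7]–[9].

To our knowledge, the strongest guarantee for TCAs is that of Soudjani and Abate [10]. For units with Gaussian noise, their bound is first order in the temperature bin width and in the diameter of the parameter clusters, and it grows with the horizon $H$. Certifying an error $\varepsilon$ with it takes on the order of $(H/\varepsilon)^{d+1}$ states. Higher-order interpolation gives better algebraic rates for the density of a Markov process [11]. We know of no lower bound that applies to all aggregate TCA models.

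This paper replaces the power of $H/\varepsilon$ by a power of $\log(1/\varepsilon)$, removes the horizon, and shows that the resulting order is optimal.

Several of our tools come from other fields. Markov chains were built on quadrature nodes in [12], and the splitting of a Gaussian into a lattice part and a remainder appears in [13]. Moment matching for static Gaussian mixtures is studied in [14], [15]. In particular, Ma, Wu, and Yang [15] obtain the order $L/\log L$ for mixtures with bounded means, using moment matrices for the lower bound. Bounding a model's order by the rank of a response matrix is classical [16]. The main new step here is to show that thermostat commands and the aggregated load alone expose $L^{d+1}/\log L$ independent features of a diverse population.

Section II defines the models and states the result. Section III treats the parameter uncertainties, and Section IV adds noise and consumption and builds the transition matrix. Section V derives the lower bound from setpoint change responses and compares the result with earlier models. Section VI concludes.

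## II. TCA Thermal Models

### A. *The model of a unit*

As in [2], we use a water heater as the example. We sample its equivalent thermal parameter model at intervals $\Delta$ and include the Gaussian noise used in [4], [10]. Temperatures are measured in units of the one-step noise standard deviation $\sigma>0$.

A unit has a temperature $x\in I=[x_{\min},x_{\max}]$ and a mode $m\in\{0,1\}$, where 1 means "on." The input at each step is

$$u=(T_-,T_+,T_{out},p,q).$$

It consists of the thermostat limits, the ambient temperature, and the probabilities of a major and a minor consumption. Fix a reset temperature $x_r\in I$. Inputs lie in a compact set $U$ on which $x_r<T_-<T_+<x_{\max}$ and $p+q\le1$. A *schedule* is any sequence $u_1,u_2,\dots$ in $U$.

One step proceeds as follows.

1. The thermostat sets $m'=1$ if $x<T_-$, sets $m'=0$ if $x>T_+$, and keeps $m'=m$ otherwise.
2. With probability $p$, a major consumption sends the unit to the state $S_0=(x_r,1)$, which corresponds to State 1 of [2].
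3. With probability $q$ there is a minor consumption ($j=1$), and with probability $1-p-q$ there is none ($j=0$). In these cases the new state is $(\operatorname{clip}(z+w),m')$, where

$$z=ax+(1-a)T_{out}+bm'+c-gj. \tag{1}$$

Here $w$ is an independent standard normal variable, and clip denotes saturation to the physical range $I$. Section V-D discusses the model without saturation.

The coefficient $a=\exp(-UA\,\Delta/C_{tank})$ describes the standby loss, and $b=(1-a)Q/UA$ describes the heater. The coefficient $c$ accounts for a local offset in ambient temperature, and $g$ is the temperature drop caused by a minor consumption.

The vector $\theta=(a,b,c,g)$ is fixed for each unit. It lies in a compact box $\Theta$ on which $0<a<1$. Exactly $d$ sides of $\Theta$ have positive length, where $0\le d\le4$, and the other coordinates are known. We write $K_u$ for the one-step transition kernel of a unit.

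Let $\mu$ be the distribution of $\theta$ in the population, weighted by rated power. The expected load, as a fraction of the total rated power, is

$$y_k=\int y_k(\theta)\,d\mu(\theta),\qquad y_k(\theta)=\Pr\nolimits_\theta(m_k=1). \tag{2}$$

All units start in $S_0$. Because our bounds hold for all times and schedules, they also cover a steady or daily periodic regime reached after a long initial schedule.

### B. *State queueing models and their size*

An *SQ model* with $N$ states has the form

$$X_k=X_{k-1}P(u_k),\qquad \hat y_k=\text{the sum of the entries of }X_k\text{ over the on states}, \tag{3}$$

where $X_0$ is a probability row vector and each $P(u)$ is a stochastic matrix.

A *linear model* of order $N$ is more general. It has $X_k=X_{k-1}P_k$ and $\hat y_k=X_ko_k$ with arbitrary real entries, and $P_k$ and $o_k$ may depend in any way on $k$, $u_k$, and $u_{k-1}$. This class includes bin models whose states are defined relative to the current setpoint.

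Let $N_{SQ}(\varepsilon)$ and $N_{lin}(\varepsilon)$ be the smallest sizes in the two classes for which $|y_k-\hat y_k|\le\varepsilon$ for every schedule and every $k$. The lower bound uses two assumptions.

- **(A1)** On some $d$-dimensional sub-box of $\Theta$, the measure $\mu$ is at least a positive multiple of Lebesgue measure. This condition is void if $d=0$.
- **(A2)** $U$ contains a set $I_-\times I_+\times\{T_{out}\}\times\{p\}\times\{q,q'\}$, where $q\ne q'$ and $I_\pm$ are intervals of positive length, however short.

**Theorem 1.** *Let $L=\log(1/\varepsilon)$. Under (A1) and (A2), there are constants $0<C'\le C$ such that, for all sufficiently small $\varepsilon$,*

$$C'\,\frac{L^{d+1}}{\log L}\le N_{lin}(\varepsilon)\le N_{SQ}(\varepsilon)\le C\,\frac{L^{d+1}}{\log L}. \tag{4}$$

*The upper bound needs neither assumption, and its constant does not depend on $\mu$.*

Equivalently, the best error attainable with $N$ states has $\log(1/\varepsilon)$ of order $(N\log N)^{1/(d+1)}$.

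Below, $C,C_1,C_2,\dots$ denote constants that depend only on the population and on $U$. The centered normal density of variance $\delta$ is $\varphi_\delta$, and $\varphi=\varphi_1$. The total variation (TV) distance is half the $L^1$ distance.

## III. Uncertainties in the Thermal Parameters

### A. *The memory of a unit*

A schedule has *damping* $(A,\gamma)$, with $\gamma>0$, if the following holds for every $\theta\in\Theta$. Two copies of a unit, started in any two states at any common time, have distributions within $Ae^{-\gamma n}$ in TV after $n$ steps.

A major consumption erases the state of a unit. Hence a schedule has damping $(A,\gamma)$ whenever

$$\prod_{l=k+1}^{k+n}(1-p_l)\le Ae^{-\gamma n}\quad\text{for all }k,n\ge0. \tag{5}$$

This condition allows $p=0$ during the night.

Noise alone provides one pair $(A,\gamma)$ that is valid for all schedules. Since $z$ is bounded, $\Pr(z+w\le x_{\min})\ge\kappa$ for some $\kappa\in(0,1)$. From any state, a unit is therefore reset to $S_0$ with probability $p$, and it saturates at $x_{\min}$ with probability at least $(1-p)\kappa$. At $x_{\min}$, the thermostat sets $m'=1$ whatever the old mode is.

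All two-step distributions thus share a component of mass $p+(1-p)\kappa\ge\kappa$. Their TV distance after $n$ steps is at most $(1-\kappa)^{\lfloor n/2\rfloor}$, so we may take $\gamma=-\frac12\log(1-\kappa)$ and $A=e^\gamma$. Condition (5) gives better constants when consumption is frequent.

### B. *Representative units*

Fix an integer $r\ge1$ and consider the $r^d$ monomials of degree less than $r$ in each uncertain parameter. By Carathéodory's theorem, some probability measure

$$\mu_r=\sum_l\mu_{r,l}\,\delta_{\theta_l}$$

on at most $r^d$ points of $\Theta$ gives these monomials the same means as $\mu$. This is the classical Tchakaloff cubature. For independent parameters, a product of Gauss rules can be used.

For $d\ge1$, let $\Delta_i$ be the half-width of the $i$th uncertain side of $\Theta$, and define

$$\ell=\sum_i\Delta_i\sup\left|\frac{\partial z}{\partial\theta_i}\right|,\qquad \tau=\operatorname{arsinh}\frac{\sqrt{2\gamma}}{\ell},\qquad D=d\left(\frac{2}{1-e^{-\tau}}\right)^d. \tag{6}$$

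Thus $\ell$ bounds the effect of parameter diversity on one temperature step.

**Lemma 1.** *For every schedule with damping $(A,\gamma)$ and every $k$,*

$$\left|\int y_k(\theta)\,d\mu-\int y_k(\theta)\,d\mu_r\right|\le2(A+De^\gamma)e^{-\tau r/2}. \tag{7}$$

*Proof.* Put $n=\lceil\tau r/(2\gamma)\rceil$. Let $F(\theta)$ be the probability of being on at time $k$ for a unit placed in $S_0$ at time $\max(k-n,0)$. Damping gives

$$|y_k(\theta)-F(\theta)|\le Ae^{-\gamma n}\le Ae^{-\tau r/2}\quad\text{on }\Theta.$$

Describe a trajectory by its consumption events and its temperatures $\tilde x_l$ before saturation. These data determine all the modes without reference to $\theta$. Hence $\theta$ enters $F$ only through at most $n$ factors $\varphi(\tilde x_l-z_l)$, where each $z_l$ is affine in $\theta$ with bounded coefficients. It follows that $F$ is an entire function of $\theta$.

For complex $z$,

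$$|\varphi(\tilde x-z)|=\varphi(\tilde x-\operatorname{Re}z)\,e^{(\operatorname{Im}z)^2/2}. \tag{8}$$

The first factor on the right is the transition density for the real parameter $\operatorname{Re}\theta$, so it integrates to one. On the region $|\operatorname{Im}\theta_i|\le\Delta_i\sinh\tau$, we therefore have

$$|F|\le\exp\!\left(\tfrac12n\ell^2\sinh^2\tau\right)=e^{\gamma n}.$$

This region contains the product of the Bernstein ellipses with parameter $e^\tau$ around the sides of $\Theta$. A function that is analytic and bounded by $B$ on such an ellipse has its $i$th Chebyshev coefficient bounded by $2Be^{-\tau i}$ [17, Ch. 8]. Applied in each variable, this bounds the coefficient of $F$ with multi-index $\alpha$ by $2^de^{\gamma n-\tau|\alpha|}$.

Dropping all terms in which some $\alpha_i\ge r$ changes $F$ on $\Theta$ by at most $De^{\gamma n-\tau r}\le De^\gamma e^{-\tau r/2}$. The remaining polynomial has the same mean under $\mu$ and $\mu_r$, and (7) follows. ∎

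## IV. Uncertainties Caused by Noise and Random Consumption

### A. *Overlapping temperature states*

A bin model replaces each temperature by a bin center, which causes a first-order error. We instead split the noise into two parts. The first part selects a state, and the second is kept as a temperature spread within that state.

Choose the temperature origin and $R\ge1$ so that $|z|\le R$ always holds in (1).

**Lemma 2.** *There are $\delta\in(0,1)$, nodes $v_1,\dots,v_J$, and probabilities $f_1(z),\dots,f_J(z)$ such that, for all $|z|\le R$, the mixture $\sum_if_i(z)\varphi_{1-\delta}(\cdot-v_i)$ is within $\eta$ of $\varphi(\cdot-z)$ in TV. Either of the following choices is possible.*

*(a) For any $0<h\le1$: $J\le2R/h+4.5/h^2+3$ and $\eta=4e^{-\pi^2/(2h^2)}$.*

*(b) For any integer $J\ge2R^2$: $\eta=(16R/\sqrt J)^J$.*

*Proof.* Put $\delta'=\delta(1-\delta)$. For any weights $W_i>0$, completing the square gives

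$$\sum_iW_i\varphi_\delta(v_i-z)\varphi_{1-\delta}(x-v_i)=\varphi(x-z)\,\Psi\big(z+\delta(x-z)\big), \tag{9}$$

where $\Psi(v)=\sum_iW_i\varphi_{\delta'}(v_i-v)$. Take $f_i(z)$ proportional to $W_i\varphi_\delta(v_i-z)$. Normalization at most doubles an $L^1$ error. It therefore suffices to show that the left side of (9) is within $\eta$ of $\varphi(\cdot-z)$ in $L^1$.

(a) Take $\delta=1/2$, $v_i=ih$, and $W_i=h$. With all integers $i$ included, Poisson summation gives

$$|\Psi-1|\le2\sum_{l\ge1}e^{-\pi^2l^2/(2h^2)}\le3e^{-\pi^2/(2h^2)}.$$

Now delete the nodes with $|v_i|>R+t+h$, where $t=\pi/(\sqrt2h)$. The deleted mass is at most $\int_{|v|>t}\varphi_{1/2}\le e^{-t^2}=e^{-\pi^2/(2h^2)}$. At most $2(R+t+h)/h+1$ nodes remain, which proves (a).

(b) Take $\delta=R/\sqrt{2J}\le1/2$. Let $\xi_i$ and $\lambda_i$ be the nodes and weights of the $J$-point Gauss rule for $\varphi$. Set $v_i=\sqrt{\delta'}\,\xi_i$ and $W_i=\lambda_i/\varphi_{\delta'}(v_i)$. With $t=v/\sqrt{\delta'}$,

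$$\Psi(v)=e^{-t^2/2}\sum_i\lambda_ie^{t\xi_i}.$$

A Gauss rule does not overestimate the integral of a function whose $2J$th derivative is nonnegative, so $\Psi\le1$. The rule is symmetric and exact through degree $2J-1$, so the sum is at least $\sum_{l<J}(t^2/2)^l/l!$. Hence

$$0\le1-\Psi(v)\le\frac{(t^2/2)^J}{J!}\le\frac{v^{2J}}{\delta^JJ!}.$$

Minkowski's inequality and $\mathbb Ew^{2J}\le(2J)^J$ give $\mathbb E(z+\delta w)^{2J}\le(2R)^{2J}$. The $L^1$ error is therefore

$$\mathbb E[1-\Psi(z+\delta w)]\le\frac{(4R^2/\delta)^J}{J!}\le\left(\frac{4\sqrt2\,eR}{\sqrt J}\right)^J\le\eta.\qquad∎$$

### B. *The modified transition matrix*

Each representative unit $\theta_l$ receives a block of $2J+1$ states. State 0 stands for $S_0$. State $(i,m)$ stands for mode $m$ and the random temperature

$$x=\operatorname{clip}(v_i+\sqrt{1-\delta}\,w).$$

The on states are 0 and the states $(i,1)$. From any state of the block, the transition probabilities are

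$$\begin{aligned}P(\cdot,0)&=p,\\ P\big(\cdot,(i',m'')\big)&=\mathbb E\Big[\mathbf 1\{m'=m''\}\big((1-p-q)f_{i'}(z_0)+qf_{i'}(z_1)\big)\Big].\end{aligned} \tag{10}$$

The expectation is over the temperature $x$ of the starting state. The mode $m'$ is the thermostat's decision at $x$, and $z_j$ is given by (1) with $\theta=\theta_l$. Each entry is thus at most a one-dimensional integral.

The full matrix $P(u)$ is block diagonal and stochastic. The vector $X_0$ places mass $\mu_{r,l}$ on State 0 of block $l$.

**Theorem 2.** *This SQ model has at most $r^d(2J+1)$ states. For every schedule with damping $(A,\gamma)$,*

$$\sup_k|y_k-\hat y_k|\le\frac{A\eta}{1-e^{-\gamma}}+2(A+De^\gamma)e^{-\tau r/2}. \tag{11}$$

*The second term is absent when $d=0$.*

*Proof.* Fix a block. Let $E$ be the kernel that maps each discrete state to the distribution of $(x,m)$ for which it stands. Let $B_u$ map $(x,m)$ to State 0 with probability $p$, and to $(i',m')$ with probability $(1-p-q)f_{i'}(z_0)+qf_{i'}(z_1)$. The block of $P(u)$ is then $EB_u$.

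Saturation cannot increase a TV distance. By Lemma 2, the kernel $\tilde K_u=B_uE$ is therefore within $\eta$ of $K_u$ from every starting state. If $e_0$ is the unit vector of State 0, then

$$e_0(EB_{u_1})\cdots(EB_{u_k})E=\delta_{S_0}\tilde K_{u_1}\cdots\tilde K_{u_k}.$$

Since $E$ preserves the mode, the output of the block is the probability of being on under the distribution on the right. That distribution differs from the true one by

$$\sum_{i=1}^k\delta_{S_0}\tilde K_{u_1}\cdots\tilde K_{u_{i-1}}(\tilde K_{u_i}-K_{u_i})K_{u_{i+1}}\cdots K_{u_k}.$$

By damping, the $i$th term is at most $\eta Ae^{-\gamma(k-i)}$ in TV. Summing over $i$, averaging over the blocks, and applying Lemma 1 gives (11). ∎

Now use the pair $(A,\gamma)$ that is valid for all schedules, together with Lemma 2(b). The right side of (11) is at most $\varepsilon$ for some $J=O(L/\log L)$ and $r=O(L)$. This proves the upper bound in Theorem 1.

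The construction has several practical features.

- The states do not depend on the inputs. A setpoint change of any admissible size alters only the entries of $P$.
- With nodes half a noise standard deviation apart, Lemma 2(a) gives $J\le4R+21$ and $\eta<1.1\times10^{-8}$.
- For $\gamma\ll\ell^2$, each further factor $e$ of accuracy raises $r$ by about $\ell\sqrt{2/\gamma}$. By (5), frequent consumption thus reduces the resolution needed for the parameters.
- Every row of a block sends mass $p$ to State 0. Apart from one unit eigenvalue, all eigenvalues of the block therefore have modulus at most $1-p$.

## V. Limits Imposed by the Setpoint Change Response

We now assume (A1) and (A2) and prove the lower bound. The idea is to combine responses to different schedules into a large matrix that is far from singular. An accurate model must nearly reproduce this matrix, but a model of order $N$ can produce only rank $4N$.

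Move the temperature origin to an interior point of $I_+$ other than $T_{out}$. Choose $\zeta$ and $0<s\le1$ with $[-2s,2s]\subset I_+$ and $[\zeta,\zeta+s]\subset I_-$. The intervals $I_\pm$ are disjoint, so we can set $m(t)=1$ on $I_+$ and $m(t)=0$ on $I_-$. With $\beta=(1-a)T_{out}+b+c$, equation (1) becomes

$$z=ax+\beta-b(1-m')-gj.$$

### A. *The response to small changes of the limits*

A *mixed schedule* is a finite formal linear combination of schedules of equal length. Its *response* is the same combination of their final loads, and its *norm* is the sum of the absolute values of the coefficients. A model with error at most $\varepsilon$ predicts this response to within $\varepsilon$ times the norm.

Take two inputs from (A2) that differ only in one thermostat limit, which is $t+\omega$ in the first and $t$ in the second. They treat a unit differently only if its temperature lies between $t$ and $t+\omega$ and its mode is $m(t)$. Such a unit gets $m'=1$ from the first input and $m'=0$ from the second.

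Major consumptions cancel in the difference of the two kernels. The difference thus has the form $(1-p-q)D_0+qD_1$, where $D_j$ is the difference given the value of $j$. Repeating this with $q'$ lets us solve for either $D_j$, because the determinant is $(1-p)(q'-q)\ne0$.

We call the combination of four inputs that yields $(2m(t)-1)D_j/\omega$ a *probe* at $t$ of width $\omega$. Its norm is at most $C/\omega$.

A *path* is a sequence of points $t_1=0,t_2,\dots,t_k$ in $[-s,s]\cup\{\zeta\}$, with indicators $j_1,\dots,j_k$. The indicators are zero unless stated otherwise. Apply one fixed input $u^\circ$ from (A2), followed by the probes along the path with widths $\omega_i\le s$. The response is the average, over $x_i\in[t_i,t_i+\omega_i]$, of

$$\int\rho_\theta(x_1)\prod_{i=1}^{k-1}\varphi\Big(x_{i+1}-ax_i-\beta+b\big(1-m(t_{i+1})\big)+gj_i\Big)\,d\mu, \tag{12}$$

where

$$\rho_\theta(x)=(1-p-q)\varphi(x-ax_r-\beta)+q\varphi(x-ax_r-\beta+g)>0.$$

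To verify (12), note that $\rho_\theta$ is the density of on units in $I_+$ after $u^\circ$. Each probe keeps only the units in its window that have the required mode, and it passes them to mode $m'$ with sign $2m'-1$. The next probe selects $m'=m(t_{i+1})$ and cancels this sign. After the last probe, the load counts the term with $m'=1$. Saturation and resets do not contribute, because the windows exclude $x_{\min}$, $x_r$, and $x_{\max}$.

We need (12) at the points $x_i=t_i$ themselves, but very narrow probes have too large a norm. We therefore extrapolate from widths that stay bounded away from zero.

**Lemma 3.** *Let $0<\omega_*\le1/4$ and $\omega^{(l)}=\omega_*(1+l/n)$ for $l=0,\dots,n$. There are coefficients $c_l$ with $\sum|c_l|\le11^n$ such that, for every $F$ that is analytic and bounded by $B$ on $|\omega|,|\omega'|\le1$,*

$$\Big|F(0,0)-\sum_{l,l'}c_lc_{l'}F(\omega^{(l)},\omega^{(l')})\Big|\le2B(44\omega_*)^n. \tag{13}$$

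*Proof.* Use the Lagrange weights for evaluation at zero. They satisfy $|c_l|\le(2n)^n/(l!(n-l)!)$, so $\sum|c_l|\le(4n)^n/n!\le(4e)^n\le11^n$. In one variable, Hermite's remainder formula [17, Ch. 11] gives the error

$$\frac1{2\pi i}\oint_{|\omega|=1}\frac{F(\omega)}{\omega}\prod_l\frac{-\omega^{(l)}}{\omega-\omega^{(l)}}\,d\omega,$$

whose modulus is at most $B(4\omega_*)^n$. Extrapolating in the two variables in turn multiplies this bound by at most $1+11^n$. ∎

### B. *The impact of parameter diversity*

The *likelihood* of a path is the product in (12) at $x_i=t_i$. Let $\Lambda(x_1,x_2,x_3)$ be the likelihood of the loop $0,x_1,x_2,x_3,0$. When all its points lie in $I_+$, expanding the squares gives

$$\Lambda(x_1,x_2,x_3)=(2\pi)^{-2}e^{-2\beta^2}\chi(x_1)\chi(x_2)\chi(x_3)\,e^{ax_2(x_1+x_3)}, \tag{14}$$

where $\chi(x)=\exp\big(-(1+a^2)x^2/2+\beta(1-a)x\big)$.

If a transition $x\to x'$ enters $I_-$, expression (14) is multiplied by $\exp(-b(x'-ax-\beta)-b^2/2)$. A minor consumption on a transition within $I_+$ gives the same factor with $g$ in place of $b$. Consequently,

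$$\begin{aligned}\psi_a&=\frac{\Lambda(s,s,0)}{\Lambda(s,0,s)}=e^{as^2},&\psi_b&=\frac{\Lambda(s,\zeta,0)}{\Lambda(\zeta,s,0)}=e^{abs},\\ \psi_c&=\frac{\Lambda(s,0,s)}{\Lambda(s,0,-s)}=e^{2s(1-a)\beta},\qquad&\psi_g&=\frac{\Lambda_1(0,s,0)}{\Lambda_2(0,s,0)}=e^{gs},\end{aligned} \tag{15}$$

where $\Lambda_i$ has a minor consumption on its $i$th transition.

In the order $(a,b,c,g)$, the Jacobian of the logarithms of these ratios is triangular. Its diagonal entries $s^2$, $as$, $2s(1-a)$, and $s$ are nonzero. The $d$ ratios that belong to the uncertain parameters therefore form a local diffeomorphism $\psi$. By (A1), the distribution of $\psi(\theta)$ is at least a positive multiple of the uniform distribution on some fixed box.

Fix a large integer $n$. For each $\alpha\in\{0,\dots,n\}^d$, form a closed path $\Gamma_\alpha$ by joining, for each uncertain parameter $i$, $\alpha_i$ copies of its numerator loop and $n-\alpha_i$ copies of its denominator loop. This path has $4dn$ transitions. Its likelihood is $G(\theta)^n\psi(\theta)^\alpha$, where $G>0$ is the product of the denominators.

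Put $J=\lfloor n/\log n\rfloor$ and $s_i=is/J$ for $0\le i<J$, and consider the path

$$\underbrace{\Gamma_\alpha,\ s_i}_{\text{prefix}},\ \ v,\ \ \underbrace{s_{i'},\ \Gamma_{\alpha'}}_{\text{suffix}}. \tag{16}$$

Let $M_{(\alpha,i),(\alpha',i')}$ be the value of (12) on this path, averaged over $v\in[0,s]$. This defines a square matrix $M$ of order $(n+1)^dJ$.

**Lemma 4.** *$M$ is symmetric, and its smallest eigenvalue is at least $e^{-C_1n}$.*

*Proof.* We first record a bound for polynomials. If $Y$ is uniform on an interval of length $\lambda$ inside $[-B,B]$, where $B\ge1$, then

$$\mathbb E\Big(\sum_{i=0}^kV_iY^i\Big)^2\ge\Big(\frac{\lambda}{24B}\Big)^{2k}\sum_iV_i^2. \tag{17}$$

Indeed, the three-term recurrence shows that the absolute coefficients of the $i$th Legendre polynomial sum to at most $3^i$. For the orthonormal polynomial of the given interval, this sum is at most $\sqrt{2i+1}\,(12B/\lambda)^i$. Expanding in this basis and applying the Cauchy–Schwarz inequality gives (17), because $\sum_{i\le k}(2i+1)=(k+1)^2\le4^k$.

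The middle of (16) is the loop $0,s_i,v,s_{i'},0$. By (14), $M$ is symmetric, and for every real vector $V=(V_{\alpha,i})$,

$$V^TMV=\int\frac1s\int_0^s\Omega\,G^{2n}\Big(\sum_{i<J}Z_i\,\chi(s_i)\,Y^i\Big)^2dv\,d\mu, \tag{18}$$

where

$$\Omega=(2\pi)^{-2}e^{-2\beta^2}\rho_\theta(0)\chi(v),\qquad Y=e^{avs/J},\qquad Z_i=\sum_\alpha V_{\alpha,i}\psi^\alpha.$$

By compactness, $\Omega$, $G$, $\chi$, and $a$ are bounded below by positive constants.

For fixed $\theta$, the variable $Y$ ranges over a subinterval of $[1,e]$ of length at least $as^2/J$. Its density is proportional to $1/Y$, so it is at least $1/e$ times the uniform density. By (17), the average over $v$ in (18) is at least $C^{-n}(CJ)^{-2J}\sum_iZ_i^2$.

On a box, the Gram matrix of the monomials is the Kronecker product of one-dimensional Gram matrices. Applying (17) to each factor gives $\int Z_i^2\,d\mu\ge C^{-n}\sum_\alpha V_{\alpha,i}^2$. Since $J\log J\le n$, the lemma follows. ∎

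### C. *Combining the estimates*

Consider a linear model of order $N$ with error at most $\varepsilon$. We realize (16) by the following mixed schedule:

1. the input $u^\circ$;
2. probes of a common width $\omega$ along the prefix;
3. one middle probe with window $[0,s]$;
4. probes of a common width $\omega'$ along the suffix.

Its length is $8dn+6$. Let $F(\omega,\omega')$ be its true response.

In (12), write each prefix variable as $t_i+\omega\xi_i$ and each suffix variable as $t_i+\omega'\xi_i$, with $\xi_i\in[0,1]$. This shows that $F$ extends to an entire function and that $F(0,0)$ is the corresponding entry of $M$. For $|\omega|,|\omega'|\le1$, every argument of $\varphi$ has imaginary part at most 2 in modulus. By (8), $|F|\le e^{C_2n}$ there.

Choose a constant $\omega_*\le\min(s/2,1/4)$ with $44\omega_*e^{C_2}\le e^{-C_1-1}$. This is possible because $C_1$ and $C_2$ do not depend on $\omega_*$. Apply the extrapolation of Lemma 3 to the prefix and to the suffix. The true response of the resulting mixed schedule is within $2e^{-(C_1+1)n}$ of the entry of $M$, and its norm is at most

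$$11^{2n}(C/\omega_*)^{8dn+5}\le e^{C_3n}.$$

Let $\hat M$ be the matrix of the model's responses to these mixed schedules, and take $n=\lfloor L/(C_1+C_3+1)\rfloor$. Every entry of $\hat M-M$ then has modulus at most

$$2e^{-(C_1+1)n}+\varepsilon e^{C_3n}\le3e^{-(C_1+1)n}.$$

For small $\varepsilon$, it follows that

$$\|\hat M-M\|_2\le3(n+1)^dJe^{-n}e^{-C_1n}<e^{-C_1n}.$$

By Lemma 4, $\hat M$ is nonsingular.

On the other hand, the middle probe is a combination of four fixed inputs, and it always occurs at the same time step. Once one of these inputs is fixed, the model's response is the product of a row vector in $\mathbb R^N$ that depends only on the prefix and a column vector that depends only on the suffix. This remains true after the extrapolation, which acts on the two parts separately. Hence $\operatorname{rank}\hat M\le4N$, and

$$N\ge\tfrac14(n+1)^d\lfloor n/\log n\rfloor\ge C'\,\frac{L^{d+1}}{\log L}. \tag{19}$$

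This completes the proof of Theorem 1. ∎

The argument used only schedules of length $O(L)$. The lower bound therefore applies even to models that are accurate only over that horizon.

### D. *A comparison with earlier approaches*

*1) A single averaged matrix.* In [2], the fractions of slow and fast units become transition probabilities within one queue. This amounts to drawing new parameters for each unit at every step. With perfect temperature resolution, it gives the kernel $\int K_u\,d\mu$.

Under (A1) and (A2), this kernel does not reproduce the load when $d\ge1$. To see this, use the path with $k+1$ points at 0 and all $j_i=1$, and let the widths tend to zero. The true responses tend to

$$\nu_k=\int\rho_\theta(0)\,\varphi(\beta-g)^k\,d\mu.$$

Since $T_{out}\ne0$, the quantity $\beta-g$ is a nonconstant affine function of the uncertain parameters. By (A1), $\varphi(\beta-g)$ is not almost surely constant, so the Cauchy–Schwarz inequality gives $\nu_0\nu_2>\nu_1^2$. The averaged kernel produces a geometric sequence instead. It therefore has a nonzero error even with no temperature discretization.

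*2) Clustered bin models.* The unit model of [10] has no saturation, and its thermostat acts with a one-step delay. The delay replaces $m'$ by $m$ in (1) and does not affect the proof of Theorem 2. An arbitrary common initial distribution can be included by adding two states to each block, one for each mode.

To remove saturation over a horizon $H$, put $L'=\log(H/\varepsilon)$. Given the consumption events, the temperature is a bounded term plus a Gaussian term of variance at most $1/(1-a^2)$. With probability at least $1-\varepsilon/2$, it stays for $H$ steps in an interval $I$ of length $O(\sqrt{L'})$. On that event, saturation to $I$ has no effect.

Within the horizon, damping holds trivially with $A=e$ and $\gamma=1/H$. Also, $R$ and $\ell$ are $O(\sqrt{L'})$. Theorem 2 with Lemma 2(a) then gives error $\varepsilon/2$ with $J=O(L')$ and $r=O(\sqrt H\,L'^{3/2})$. Table I summarizes the results.

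TABLE I
NUMBER OF STATES FOR A GUARANTEED LOAD ERROR $\varepsilon$

| Model | Horizon | Order of the number of states |
|---|---|---|
| Single modified matrix [2] | – | no guarantee |
| Clustered bins [10] | $H$ | $(H/\varepsilon)^{d+1}$ |
| This paper, without saturation | $H$ | at most $H^{d/2}\log^{1+3d/2}(H/\varepsilon)$ |
| This paper, model of Section II | unlimited | $L^{d+1}/\log L$ |
| Any linear model, under (A1) and (A2) | unlimited | at least $L^{d+1}/\log L$ |

## VI. Conclusion

We have constructed an SQ model that accounts for parameter diversity, changing ambient temperatures, and random consumption, with an explicit error bound valid for all times and all setpoint schedules. It uses on the order of $\log^{d+1}(1/\varepsilon)/\log\log(1/\varepsilon)$ states. Under (A1) and (A2), no linear aggregate model can reduce this number by more than a constant factor.

The analysis assumes a common positive noise level and a common dead band, and the constants $R$ and $\ell$ grow as $1/\sigma$. The lower bound is asymptotic, and we have not optimized its constant. It also lets the two thermostat limits vary separately, so for a fixed dead band only the upper bound is proved. Future work could settle that case and determine the optimal dependence on the noise level.
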